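\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dens}{dens}

\title{Smoothness and \(\ell_p\)-generation by one-step extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang, Zhang, Xu and Liu [arXiv:2611.34164, Theorem~1] showed that a
Banach space of any density is \(\ell_p(\Gamma)\)-generated,
\(1<p\le 2\), exactly when it is generated by a space whose modulus of
smoothness has power type \(p\). We give a short self-contained proof,
consisting of one Gram--Schmidt step and Zorn's lemma. It uses no
projectional resolution of the identity and no induction on density.
The same step characterizes \(\ell_p(\Gamma)\)-generation for all
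\(1<p<\infty\) in terms of asymptotic smoothness.
\end{abstract}

\noindent\textbf{Keywords:} Banach space generation, Modulus of
smoothness, Contractive projection, Zorn's lemma

\smallskip
\noindent\textbf{MSC Classification:} 46B26, 46B20, 46B03

\section{Introduction}\label{sec:introduction}

Let \(X\) and \(Y\) be Banach spaces, both real or both complex. One
says that \(X\) is \emph{generated by} \(Y\) when some bounded linear
operator maps \(Y\) onto a dense subspace of \(X\). The density
character of \(X\) is denoted by \(\dens X\), and the closed unit ball
of \(Y\) by \(B_Y\). For \(Y\ne\{0\}\), the modulus of smoothness
\[
  \rho_Y(t)=\sup\left\{\frac{\|u+v\|+\|u-v\|}{2}-1:
  \ \|u\|=1,\ \|v\|=t\right\}
\]
satisfies \(0\le\rho_Y(t)\le t\). It is of \emph{power type} \(p\) if
there is \(C\ge 1\) with \(\rho_Y(t)\le Ct^p\) for \(0<t\le 1\).
When this holds for some \(p>1\), the space \(Y\) is uniformly smooth
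and therefore reflexive \cite[Proposition~1.e.3]{LT}.

For spaces of density \(\aleph_1\), the theorem below is due to Fabian,
Godefroy, H\'ajek and Zizler \cite[Theorem~2]{FGHZ}. Whether it holds
for larger spaces was asked in \cite{FGMZ} and in
\cite[Problem~291]{GMZ}. Fang, Zhang, Xu and Liu
\cite[Theorem~1]{FZXL} recently gave the positive answer. They
construct a projectional resolution of the identity on the generator,
prove an upper \(\ell_p\)-estimate across its difference spaces, and
apply induction on density to those spaces.

\begin{theorem}[\cite{FZXL}]\label{thm:generation}
For \(1<p\le 2\) and a Banach space \(X\ne\{0\}\), the following are
equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Some Banach space that generates \(X\) has an equivalent norm
      with modulus of smoothness of power type \(p\).
\item There is a set \(\Gamma\) of cardinality \(\dens X\) such that
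      \(\ell_p(\Gamma)\) generates \(X\).
\end{enumerate}
\end{theorem}

Our proof follows the pattern of the usual proof that a Hilbert space
has an orthonormal basis. Each subset \(A\) of the generator has a
contractively complemented hull \([A]\), and we enlarge \(A\) one
point at a time. The new idea is to carry along a generating set for
\([A\cup F]\) for \emph{every} finite set \(F\). The vectors needed to
adjoin a point \(y\) are then already at hand, in the set indexed by
\(F\cup\{y\}\), and one Gram--Schmidt step absorbs them. The constant
in the upper \(\ell_p\)-estimate remains equal to one, so Zorn's lemma
applies. This replaces the resolution, the estimate across its
difference spaces and the induction on density. No relation between
different projections is needed, and the construction compares no
cardinals.

The two lemmas of Section~\ref{sec:projections} are known in
substance, and we prove both. Lemma~\ref{lem:step} is a rescaled form
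of \cite[Lemma~2]{FZXL}; estimates of this kind go back to
\cite{Lindenstrauss63}. Lemma~\ref{lem:hull} is the standard way to
obtain a single projection from a norming pair. It descends from
\cite{Lindenstrauss66,AmirLindenstrauss} (see
\cite[Chapter~VI]{DGZ}), and it is also the first step in
\cite[Lemma~3]{FZXL}. Our extension step is modelled on the
coordinate-by-coordinate proof of Bonami's inequality \cite{Bonami},
in which each new variable costs a fixed factor. The use of finite
parameters is akin to the reduction of directed unions to unions of
chains by Iwamura's lemma; see \cite{Markowsky}.

\section{A one-step estimate and complemented hulls}\label{sec:projections}

\begin{lemma}\label{lem:step}
Let \(1<p\le 2\) and \(C\ge 1\), assume that \(\rho_Y(t)\le Ct^p\) for
\(0<t\le 1\), and put \(\theta=1/(16C)\). Every contractive projection
\(P\) on \(Y\) satisfies
\begin{equation}\label{eq:step}
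  \|u+\theta(w-Pw)\|^p\le\|u\|^p+\|w\|^p
  \qquad(u\in PY,\ w\in Y).
\end{equation}
\end{lemma}

\begin{proof}
The vector \(v=\theta(w-Pw)\) satisfies \(Pv=0\) and
\(8C\|v\|\le\|w\|\), so it is enough to show that
\(\|u+v\|^p\le\|u\|^p+8C\|v\|^p\). This is clear if \(v=0\) or
\(\|v\|\ge\|u\|\). Otherwise scale so that \(\|u\|=1\) and
\(0<t=\|v\|<1\). From \(\|u-v\|\ge\|P(u-v)\|=1\) we get
\(\|u+v\|\le 1+2\rho_Y(t)\). Since \(p\le 2\) and \(\rho_Y(t)\le 1\),
\[
  \|u+v\|^p\le(1+2\rho_Y(t))^2\le 1+8\rho_Y(t)\le 1+8Ct^p.
  \qedhere
\]
\end{proof}

Let \(Y\) be reflexive. Fix maps \(J:Y\to B_{Y^*}\) and
\(N:Y^*\to B_Y\) with \((Ju)(u)=\|u\|\) and \(g(Ng)=\|g\|\). In the
complex case, a scalar is called rational if it lies in
\(\mathbb Q+i\mathbb Q\). For \(A\subset Y\), let \(\langle A\rangle\)
be the smallest set that contains \(A\cup\{0\}\) and is stable under
the operations
\begin{equation}\label{eq:operations}
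  (u_1,\dots,u_n)\mapsto\sum_{j=1}^n q_ju_j,
  \qquad
  (u_1,\dots,u_n)\mapsto N\Big(\sum_{j=1}^n q_jJu_j\Big),
\end{equation}
where \(n\ge 1\) and the \(q_j\) are rational. The \emph{hull}
\([A]\) is the norm closure of \(\langle A\rangle\). It is a closed
subspace that contains \(A\) and increases with \(A\). There are
countably many operations, each with finitely many arguments. Hence
\([F]\) is separable for finite \(F\), and
\begin{equation}\label{eq:chain}
  \Big[\bigcup_i A_i\Big]=\overline{\bigcup_i\,[A_i]}
  \qquad\text{for every nonempty chain of sets }(A_i).
\end{equation}

\begin{lemma}\label{lem:hull}
Every hull \([A]\) is the range of a contractive projection on \(Y\).
\end{lemma}

\begin{proof}
Let \(V\) be the rational span of \(J(\langle A\rangle)\), and let
\(Z\subset Y\) be the common kernel of the functionals in \(V\). For
\(u\in\langle A\rangle\) and \(z\in Z\) we have
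\(\|u\|=(Ju)(u+z)\le\|u+z\|\). By continuity, \(\|u\|\le\|u+z\|\) for
all \(u\in[A]\). So the sum \([A]+Z\) is direct and closed, and its
projection onto \([A]\) is contractive.

It remains to show that a functional \(f\) vanishing on \([A]+Z\) is
zero. As \(f\) vanishes on \(Z\), reflexivity and the Hahn--Banach
theorem place it in the norm closure of \(V\). For \(g\in V\) we have
\(Ng\in[A]\), whence \(\|g\|=(g-f)(Ng)\le\|g-f\|\). Letting
\(g\to f\) gives \(f=0\).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Call a set \(G\subset Y\) \emph{admissible} if
\[
  \Big\|\sum_{j=1}^m a_jx_j\Big\|^p\le\sum_{j=1}^m|a_j|^p
\]
for all distinct \(x_1,\dots,x_m\in G\) and all scalars
\(a_1,\dots,a_m\).

\begin{proposition}\label{prop:admissible}
If \(\rho_Y\) has power type \(p\), \(1<p\le 2\), then \(Y\) is the
closed span of an admissible set.
\end{proposition}

\begin{proof}
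Consider the pairs \((A,G)\) in which \(A\subset Y\) and \(G\) assigns
to every finite \(F\subset Y\) an admissible set \(G(F)\) with closed
span \([A\cup F]\). Order them by inclusion of \(A\) and of each
\(G(F)\).

There is such a pair with \(A=\emptyset\): take a dense sequence
\((x_n)_{n\ge1}\) in the unit ball of \([F]\) and let
\(G(F)=\{2^{-n}x_n:n\ge 1\}\). The union of a nonempty chain of pairs
is again a pair, by \eqref{eq:chain} and because admissibility involves
only finitely many vectors at a time. Zorn's lemma provides a maximal
pair \((A,G)\).

Let \(y\in Y\). For each finite \(F\), choose a contractive projection
\(P\) onto \([A\cup F]\) by Lemma~\ref{lem:hull}, and put
\[
  G'(F)=G(F)\cup\big\{\theta(w-Pw):w\in G(F\cup\{y\})\big\},
\]
with \(\theta\) as in Lemma~\ref{lem:step}. A linear combination of
distinct elements of \(G'(F)\) can be written as \(u+\theta(w-Pw)\),
where \(u=\sum a_ix_i\) with distinct \(x_i\in G(F)\), and
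\(w=\sum b_jw_j\) with distinct \(w_j\in G(F\cup\{y\})\). Here the
\(a_i\) and \(b_j\) are the original coefficients. Since \(u\in PY\),
inequality \eqref{eq:step} gives
\[
  \|u+\theta(w-Pw)\|^p\le\|u\|^p+\|w\|^p
  \le\sum|a_i|^p+\sum|b_j|^p .
\]
Thus \(G'(F)\) is admissible. Each \(Pw_j\) lies in the closed span of
\(G(F)\), so \(G'(F)\) has the same closed span as
\(G(F)\cup G(F\cup\{y\})\), namely \([A\cup\{y\}\cup F]\).

Therefore \((A\cup\{y\},G')\) is a pair above \((A,G)\), and
maximality forces \(y\in A\). Hence \(A=Y\), and the admissible set
\(G(\emptyset)\) has closed span \(Y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Assume (i). Let \(T:Y\to X\) be bounded with dense range, where \(Y\)
carries the smooth norm, and let \(G\subset Y\) be given by
Proposition~\ref{prop:admissible}. Every point of \(X\) lies in the
closed span of the image of a countable subset of \(G\). Applying this
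to the points of a dense set of the infinite cardinality \(\dens X\),
we find \(G_0\subset G\) such that \(|G_0|\le\dens X\) and \(T(G_0)\)
has dense span. Take any index set \(\Gamma\supset G_0\) with
\(|\Gamma|=\dens X\). By admissibility,
\(a\mapsto\sum_{x\in G_0}a_xTx\) defines an operator
\(\ell_p(\Gamma)\to X\) of norm at most \(\|T\|\). Its range is dense,
which proves (ii).

Conversely, the norm of \(\ell_p(\Gamma)\), \(1<p\le2\), satisfies
Clarkson's inequality
\(\|u+v\|^p+\|u-v\|^p\le 2\|u\|^p+2\|v\|^p\) \cite{Clarkson}.
Convexity of \(s\mapsto s^p\) then gives
\((1+\rho_{\ell_p(\Gamma)}(t))^p\le 1+t^p\). So
\(\rho_{\ell_p(\Gamma)}(t)\le t^p\), and (ii) implies (i).
\end{proof}

\section{Consequences}\label{sec:consequences}

The applications to superreflexive generators and to subspaces of
\(L^r(\mu)\) in \cite[Section~4]{FZXL} follow from
Theorem~\ref{thm:generation} as they do there. We add one consequence
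of the proof, which needs \eqref{eq:step} only for one projection onto
each hull. The modulus of asymptotic smoothness is
\[
  \bar\rho_Y(t)=\sup_{\|u\|=1}\ \inf_H\ \sup_{v\in H,\ \|v\|\le t}
  \big(\|u+v\|-1\big),
\]
where \(H\) runs through the closed subspaces of finite codimension.
For related criteria at density \(\aleph_1\), see
\cite[Theorem~5]{FGZ}.

\begin{corollary}\label{cor:asymptotic}
Let \(1<p<\infty\). A Banach space \(X\ne\{0\}\) is generated by
\(\ell_p(\Gamma)\) with \(|\Gamma|=\dens X\) if and only if it is
generated by a reflexive space \(Y\) with \(\bar\rho_Y(t)=O(t^p)\) as
\(t\downarrow0\).
\end{corollary}

\begin{proof}
The space \(\ell_p(\Gamma)\) is reflexive. Taking for \(H\) the vectors
that vanish on a large finite set shows that its modulus is at most
\((1+t^p)^{1/p}-1\le t^p\).

For the other direction, choose \(C\ge1\) with \(\bar\rho_Y(t)<Ct^p\)
for \(0<t\le1\). Given \(u\ne0\) and a rational \(t\in(0,1]\), there
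are finitely many functionals such that
\(\|u+v\|\le(1+Ct^p)\|u\|\) whenever they vanish at \(v\) and
\(\|v\|\le t\|u\|\). For each \(u\), list \(Ju\) and all these
functionals as \(J_1u,J_2u,\dots\), with repetitions allowed. In
\eqref{eq:operations}, allow any \(J_mu_j\) in place of \(Ju_j\). The
new hulls have the same properties as before, and the proof of
Lemma~\ref{lem:hull} applies with \(V\) the rational span of
\(\bigcup_mJ_m(\langle A\rangle)\).

Let \(P\) be the resulting projection onto \([A]\), and take
\(u\in\langle A\rangle\) and \(v\in\ker P=Z\). If
\(0<\|v\|\le\|u\|\), approximate \(s=\|v\|/\|u\|\) from above by
rationals in \((0,1]\). Using the convexity of
\(\sigma\mapsto(1+C\sigma)^p\) on \([0,1]\), we obtain
\[
  \|u+v\|^p\le(1+Cs^p)^p\|u\|^p\le\|u\|^p+(1+C)^p\|v\|^p .
\]
The last bound on \(\|u+v\|^p\) is clear if \(v=0\) or
\(\|v\|>\|u\|\), and it extends to \(u\in[A]\) by continuity. Thus
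\(P\) satisfies \eqref{eq:step} with \(\theta=1/(2+2C)\). With these
projections, the proofs of Proposition~\ref{prop:admissible} and of
the implication from (i) to (ii) apply unchanged.
\end{proof}

\end{document}
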